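\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\mmf}{\mathit{mmf}}
\newcommand{\Spt}{\mathbf{Sp}}
\newcommand{\Fil}{\mathbf{Fil}}
\newcommand{\Acl}{A^{\mathrm{cl}}}
\newcommand{\Hmot}{H^{\mathrm{mot}}}
\newcommand{\bg}{{*,\star}}
\newcommand{\sslash}{/\kern -0.2em/}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}

\title{$\C$-motivic modular forms by a splitting argument}
\author{Claude}
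\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gheorghe, Isaksen, Krause and Ricka that the $\C$-motivic analogue of $\tmf$ has cohomology $A\sslash A(2)$. The proof rests on a splitting of $BP/(2,v_1,v_2)\wedge\tmf$ into Eilenberg--Mac Lane spectra.
\end{abstract}

\maketitle

\section{Introduction}

The mod $2$ cohomology of $\tmf$ is a cyclic module over the Steenrod algebra, with relations generated by $\Sq^1$, $\Sq^2$ and $\Sq^4$. Isaksen \cite{Isa09} asked for a $\C$-motivic spectrum with the corresponding motivic cohomology. Gheorghe, Isaksen, Krause and Ricka \cite{GIKR} produced one. They defined a functor $\Gamma$ from spectra to filtered spectra, identified $\Gamma S^0$-modules with cellular $\C$-motivic spectra after $2$-completion, and proved the following.

\begin{thm}\label{thm:main}
The $\Gamma S^0$-module $\Gamma\tmf$ corresponds to a cellular, $2$-complete, $\C$-motivic $E_\infty$-ring $\mmf$. Its Betti realization is the $2$-completion of $\tmf$, and its mod $2$ cohomology is $A\sslash A(2)$ as a module over the motivic Steenrod algebra $A$.
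\end{thm}

Our purpose is to give a simpler proof. Once $\tau$ is inverted, the statement about cohomology is the classical one. The problem is therefore to rule out $\tau$-torsion and to determine the weights.

In \cite[Section 5]{GIKR} this is done with an eight-cell complex $Z$ such that $\tmf\wedge Z\simeq BP\langle2\rangle$. One computes the cohomology of $\Gamma BP\langle2\rangle$, builds $Z$ from three maps $\nu$, $\eta$ and $w_1$, and finds the Steenrod operations that detect them. The cells are then removed in three inductive arguments, which pass through two intermediate subalgebras of $A(2)$.

We replace these steps with one factorization. Let $H=H\F_2$ and $P(3)=BP/(2,v_1,v_2)$. The spectrum $P(3)\wedge\tmf$ is a wedge of even suspensions of $H$. Because $H^*\tmf$ is cyclic, the unit map factors as
\[
\tmf\longrightarrow H\longrightarrow P(3)\wedge\tmf .
\]
Evenness implies that $\Gamma$ preserves the smash product on the right, so the composite induces a split injection in $\Gamma H$-homology. Hence the cohomology of $\Gamma\tmf$ is a $\tau$-torsion-free quotient of $A$, and such a quotient is determined by inverting $\tau$.

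The only computational fact about $\tmf$ that enters is its classical cohomology. In \cite{Mat16} that fact is a consequence of the equivalence $\tmf\wedge Z\simeq BP\langle2\rangle$ used in \cite{GIKR}, so we assume no more than the original proof does. We quote no result of \cite{GIKR}. In particular, we also prove its two supporting theorems: the computation of the Steenrod algebra of $\Gamma S^0$-modules, and the comparison with motivic spectra. As in that paper, only the comparison uses motivic homotopy theory.

The new argument is in Section \ref{sec:mmf}. The other sections are shortened versions of known arguments. The definition and formal properties of $\Gamma$ come from \cite{GIKR}. The computation of the Steenrod algebra by killing the $v_n$ in turn, and then importing classical formulas by inverting $\tau$, appears in \cite{GIKR} and in work of Pstr\k{a}gowski \cite{Pst23}; we use $\R P^\infty$ to locate the generators. The comparison follows the plan of \cite[Section 6]{GIKR}; see \cite{Pst23} and \cite{BHS20} for related reconstruction theorems. Viewing the homology of $\tmf$ inside the dual Steenrod algebra is also how Mathew \cite{Mat16} proceeds classically. Finally, Ricka \cite{Ric17} earlier proposed a quite different route from the classical cohomology of $\tmf$ to $\mmf$, through $C_2$-equivariant homotopy theory and the Tate spectrum of $\tmf$.

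\subsection{Organization}
Sections \ref{sec:filtered} and \ref{sec:Gamma} set up filtered spectra and the functor $\Gamma$. Section \ref{sec:Steenrod} computes the Steenrod algebra, and Section \ref{sec:mmf} computes the cohomology of $\Gamma\tmf$. Section \ref{sec:compare} transfers the result to motivic spectra.

\subsection{Notation and conventions}
We work with $\infty$-categories. Spectra are $2$-local until Section \ref{sec:compare}, where they are $2$-complete. Homology has coefficients in $\F_2$. A spectrum has \emph{finite type} if it is bounded below and its homotopy groups are finitely generated over $\Z_{(2)}$. It is \emph{even} if its odd homotopy groups vanish. An \emph{even-cell complex} is a bounded below cell spectrum with no odd cells and finitely many cells in each dimension. For a Hopf subalgebra $D$ of a Hopf algebra $D'$, we write $D'\sslash D=D'/D'D^+$, where $D^+$ is the augmentation ideal.

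We use the following classical results.
\begin{enumerate}
\item[(C1)] The dual of the Steenrod algebra $\Acl$ is $\Acl_*=\F_2[\zeta_1,\zeta_2,\ldots]$, with $\Delta\zeta_i=\sum_k\zeta_{i-k}^{2^k}\otimes\zeta_k$ and $\zeta_0=1$. The element $\zeta_i$ has degree $2^i-1$. It lies in the image in homology of the nontrivial map $\Sigma^{-1}\R P^\infty\to H$ \cite{Mil58}.

\item[(C2)] The spectra $MU$ and $BP$ are even-cell complexes, and $BP$ is an $MU$-module quotient of $MU$. We have $\pi_*BP=\Z_{(2)}[v_1,v_2,\ldots]$ for elements $v_n\in\pi_{2^{n+1}-2}MU$ with zero image in $H_*MU$; put $v_0=2$. The map $H_*BP\to\Acl_*$ is injective. Its image, which is also the image of $H_*MU$, is the subalgebra of squares. See \cite[Sections 3.1 and 4.1]{Rav86} and \cite[Chapter V]{EKMM}.

\item[(C3)] If $X$ is bounded below, then $X\simeq\Tot(X\wedge MU^{\bullet+1})$, where $MU^{\bullet+1}$ is the cosimplicial spectrum of smash powers of $MU$ \cite[Section 6]{Bou79}.

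\item[(C4)] A connected Hopf algebra over $\F_2$ is free over each Hopf subalgebra. If a connected comodule algebra $M$ over a connected Hopf algebra $D$ admits a surjection $M\to D$ of comodule algebras, then $M$ is an extended comodule $D\otimes V$ \cite[Theorems 4.4 and 4.7]{MM65}.

\item[(C5)] The spectrum $\tmf$ is a connective $E_\infty$-ring of finite type. The ring map $u\colon\tmf\to H$ induces an isomorphism $\Acl\sslash\Acl(2)\cong H^*\tmf$. Dually,
\[
H_*\tmf=\F_2[\bar\zeta_1^8,\bar\zeta_2^4,\bar\zeta_3^2,\bar\zeta_4,\bar\zeta_5,\ldots]\subset\Acl_*,
\]
where bars denote conjugates. This is due to Hopkins and Mahowald; see \cite[Theorem 1.1]{Mat16}.
\end{enumerate}

\section{Filtered spectra}\label{sec:filtered}

In this section we fix notation for filtered spectra and for the double-speed Whitehead tower.

Let $\Fil$ be the category of functors from the poset $\Z^{op}$ to the category $\Spt$ of spectra. An object is a sequence $Y=(\cdots\to Y_w\to Y_{w-1}\to\cdots)$. Put $\pi_{s,w}Y=\pi_sY_w$ and $(\Sigma^{s,w}Y)_v=\Sigma^sY_{v-w}$. We call $s$ the degree and $w$ the weight. The structure maps define an operator $\tau$ of bidegree $(0,-1)$ on $\pi_\bg Y$.

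Day convolution makes $\Fil$ symmetric monoidal \cite[Section 2.2.6]{HA}. The product of $Y$ and $Y'$ is $\colim_{i+j\ge w}Y_i\wedge Y'_j$ in weight $w$. The \emph{realization} $|Y|=\colim_wY_w$ is symmetric monoidal and is left adjoint to the constant diagram functor. On homotopy groups it inverts $\tau$.

\begin{defn}
For a spectrum $X$, let $WX$ be the filtered spectrum with $(WX)_w=\tau_{\ge2w}X$.
\end{defn}

\begin{lemma}\label{lem:W}
The functor $W$ is lax symmetric monoidal, and its product maps give equivalences $\Sigma^{2k,k}WX\simeq W(S^{2k}\wedge X)$. It preserves filtered colimits, as well as cofiber sequences that are short exact on homotopy groups.
\end{lemma}

\begin{proof}
Call $Y$ \emph{connective} if each $Y_w$ is $2w$-connective. The connective objects include the unit and are closed under Day convolution. Hence the right adjoint $Y\mapsto(\tau_{\ge2w}Y_w)_w$ to their inclusion is lax symmetric monoidal. The functor $W$ is its composite with the constant diagram functor. The remaining claims are visible on homotopy groups, since $\pi_{s,w}WX$ is $\pi_sX$ for $s\ge2w$ and is zero otherwise.
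\end{proof}

\section{The functor $\Gamma$}\label{sec:Gamma}

We now recall the functor called $\Gamma_\star$ in \cite{GIKR}, and we prove the few properties of it that are needed.

\begin{defn}
For a spectrum $X$, let $\Gamma X=\Tot W(X\wedge MU^{\bullet+1})$.
\end{defn}

This is a composite of lax symmetric monoidal functors. Therefore $\Gamma S^0$ is an $E_\infty$-ring, and $\Gamma$ lifts to a lax symmetric monoidal functor to $\Mod_{\Gamma S^0}$. We write $\otimes$ for the tensor product over $\Gamma S^0$, and
\[
\mu\colon\Gamma X\otimes\Gamma X'\to\Gamma(X\wedge X')
\]
for the product map. The coaugmentation gives a monoidal transformation $W\to\Gamma$.

\subsection{Exactness and products}

\begin{lemma}\label{lem:Gamma}
\mbox{}
\begin{enumerate}
\item If $X$ is $2w$-connective, then $(\Gamma X)_w\simeq X$. Thus $|\Gamma X|\simeq X$ for bounded below $X$, naturally and compatibly with products.
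\item If $M$ is an $MU$-module, then $WM\simeq\Gamma M$.
\item We have $\Gamma S^{2k}\simeq\Sigma^{2k,k}\Gamma S^0$, and $\mu$ is an equivalence if one factor is $S^{2k}$.
\item The functor $\Gamma$ preserves cofiber sequences of even $MU$-modules. It also preserves cofiber sequences that split after smashing with $MU$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the truncations have no effect, so (C3) applies. In (2) the coaugmented cosimplicial object $M\to M\wedge MU^{\bullet+1}$ is split, and it stays split after applying $W$. For (3), apply the equivalence of Lemma \ref{lem:W} to $X\wedge MU^{\bullet+1}$ and totalize. The first claim of (4) follows from (2) and Lemma \ref{lem:W}. For the second, apply Lemma \ref{lem:W} in each cosimplicial degree and totalize.
\end{proof}

\begin{prop}\label{prop:Kunneth}
If $K$ is an even-cell complex and $X$ is bounded below, then $\mu\colon\Gamma K\otimes\Gamma X\to\Gamma(K\wedge X)$ is an equivalence.
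\end{prop}

\begin{proof}
The $MU$-homology of an even-cell complex is free on even generators. So for skeleta $K^m\subset K^n$ with $m\le n\le\infty$, the sequence $K^m\to K^n\to K^n/K^m$ splits after smashing with $MU$. By Lemma \ref{lem:Gamma}(4), both the source and the target of $\mu$ take it to a cofiber sequence. Lemma \ref{lem:Gamma}(3) and induction now prove the claim for each finite skeleton.

Fix $w$. For large $n$, the cofiber of $\Gamma(K^n\wedge X)_w\to\Gamma(K\wedge X)_w$ is $(K/K^n)\wedge X$ by Lemma \ref{lem:Gamma}(1). These cofibers have zero colimit, so $\Gamma(K\wedge X)\simeq\colim_n\Gamma(K^n\wedge X)$. The same holds with $S^0$ in place of $X$, and the claim follows by passing to the colimit.
\end{proof}

\subsection{Homology and cohomology}
By Lemma \ref{lem:Gamma}(2), $\pi_\bg\Gamma H=\F_2[\tau]$.

\begin{defn}
For a $\Gamma S^0$-module $Y$, put $H_\bg Y=\pi_\bg(\Gamma H\otimes Y)$ and $H^{s,w}Y=[Y,\Sigma^{s,w}\Gamma H]_{\Gamma S^0}$.
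\end{defn}

If $H_\bg Y$ is free over $\F_2[\tau]$, then $\Gamma H\otimes Y$ is a free $\Gamma H$-module, so $H^\bg Y$ is the $\F_2[\tau]$-dual of $H_\bg Y$. Since realization is symmetric monoidal and preserves colimits, Lemma \ref{lem:Gamma}(1) gives
\begin{equation}\label{eq:invert}
(H_\bg Y)[\tau^{-1}]\cong(H_*|Y|)[\tau^{\pm1}],
\end{equation}
with $H_*|Y|$ in weight zero. For an even-cell complex $K$, Proposition \ref{prop:Kunneth} and Lemma \ref{lem:Gamma}(2) give $\Gamma H\otimes\Gamma K\simeq W(H\wedge K)$. Thus, naturally in $K$,
\begin{equation}\label{eq:even}
H_\bg\Gamma K\cong(H_*K)[\tau],\qquad\text{with $H_{2k}K$ in bidegree $(2k,k)$.}
\end{equation}

\begin{remark}\label{rem:complete}
Everything in \cite{GIKR} is $2$-completed. Completion commutes with limits, and with connective covers of spectra of finite type. So for $X$ of finite type, their $\Gamma_\star X$ is the completion of our $\Gamma X$. Completion changes neither $H_\bg$ nor $H^\bg$, because $2=0$ in $\pi_{0,0}\Gamma H$.
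\end{remark}

\section{The Steenrod algebra}\label{sec:Steenrod}

In this section we compute $A_\bg=H_\bg\Gamma H$, using the spectra $P(n)$ of Johnson and Wilson \cite{JW75}.

\begin{defn}
Let $P(0)=BP$, and define $MU$-modules $P(n)$ by cofiber sequences
\begin{equation}\label{eq:tower}
\Sigma^{2^{n+1}-2}P(n)\xrightarrow{\ v_n\ }P(n)\longrightarrow P(n+1).
\end{equation}
\end{defn}

Then $\pi_*P(n)=\pi_*BP/(v_0,\ldots,v_{n-1})$. So each $P(n)$ is even, and $\colim_nP(n)\simeq H$ as an $MU$-module.

\begin{prop}\label{prop:additive}
For $0\le n\le\infty$, with $P(\infty)=H$, the map $H_\bg\Gamma P(n)\to A_\bg$ is injective. As a bigraded $\F_2[\tau]$-module, its source is isomorphic to
\[
\F_2[\tau][b_1,b_2,\ldots]\otimes_{\F_2}\Lambda(e_i:0\le i<n),
\]
where $b_i$ has bidegree $(2^{i+1}-2,2^i-1)$ and $e_i$ has bidegree $(2^{i+1}-1,2^i-1)$.
\end{prop}

\begin{proof}
For $n=0$ the description follows from \eqref{eq:even} and (C2). By Lemma \ref{lem:Gamma}, $\Gamma$ takes \eqref{eq:tower} to a cofiber sequence whose first map is multiplication by $v_n\in\pi_{2^{n+1}-2,2^n-1}\Gamma MU$. This element acts on $H_\bg\Gamma P(n)$ through its image in $H_\bg\Gamma MU$, which is zero by \eqref{eq:even} and (C2). We obtain short exact sequences
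\[
0\to H_\bg\Gamma P(n)\to H_\bg\Gamma P(n+1)\to\Sigma^{2^{n+1}-1,2^n-1}H_\bg\Gamma P(n)\to0.
\]
By induction their terms are free, so they split. Finally, $\Gamma H\simeq\colim_n\Gamma P(n)$ because $\Gamma$ agrees with $W$ on $MU$-modules.
\end{proof}

We record a well-known classical consequence for later use.

\begin{cor}\label{cor:HPn}
The map $P(n)\to H$ identifies $H_*P(n)$ with
\[
\F_2[\zeta_1,\ldots,\zeta_n,\zeta_{n+1}^2,\zeta_{n+2}^2,\ldots].
\]
\end{cor}

\begin{proof}
By Proposition \ref{prop:additive} and \eqref{eq:invert}, $H_*P(n)$ embeds in $\Acl_*$ and has the Poincar\'e series of this subalgebra. The image is an $H_*MU$-submodule, so it is closed under multiplication by squares. It contains all elements of degree at most $2^{n+1}-2$, because the fiber of $P(n)\to H$ is $(2^{n+1}-2)$-connective. These include the square-free monomials in $\zeta_1,\ldots,\zeta_n$. So the image contains the subalgebra, and hence equals it.
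\end{proof}

Since $A_\bg$ is free over $\F_2[\tau]$, and $\tau$ comes from the unit object, $A_\bg$ is a Hopf algebra over $\F_2[\tau]$. By \eqref{eq:invert} it embeds in $\Acl_*[\tau^{\pm1}]$, compatibly with products and coproducts. Define elements of the larger ring by
\[
\xi_i=\tau^{1-2^i}\zeta_i^2,\qquad\tau_i=\tau^{1-2^i}\zeta_{i+1}.
\]
They have the bidegrees of $b_i$ and $e_i$ respectively.

\begin{thm}\label{thm:Steenrod}
We have
\[
A_\bg=\F_2[\tau][\tau_0,\tau_1,\ldots,\xi_1,\xi_2,\ldots]/(\tau_i^2+\tau\xi_{i+1}),
\]
with coproduct
\[
\Delta\tau_i=\tau_i\otimes1+\sum_{k=0}^i\xi_{i-k}^{2^k}\otimes\tau_k,\qquad
\Delta\xi_i=\sum_{k=0}^i\xi_{i-k}^{2^k}\otimes\xi_k.
\]
\end{thm}

\begin{proof}
By (C1), the subring of $\Acl_*[\tau^{\pm1}]$ generated by $\tau$, the $\xi_i$ and the $\tau_i$ has this presentation and coproduct. By Proposition \ref{prop:additive}, it has the same finite dimension as $A_\bg$ in each bidegree. So it suffices to show that $\xi_i$ and $\tau_i$ lie in $A_\bg$. By \eqref{eq:even} and (C2), $\xi_i$ comes from $H_\bg\Gamma BP$.

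The space $\R P^\infty$ is the circle bundle of $\lambda^2$, where $\lambda$ is the tautological line bundle on $\C P^\infty$. Hence $\Sigma^{-1}\R P^\infty$ is the cofiber of a map of even-cell complexes
\[
K=\Sigma^{-2}\C P^\infty\longrightarrow K'=\Sigma^{-2}\mathrm{Th}(\lambda^2).
\]
Let $Y$ be the cofiber of $\Gamma K\to\Gamma K'$. The composite $Y\to\Gamma\Sigma^{-1}\R P^\infty\to\Gamma H$ realizes to the map of (C1). Put $k=2^i-1$, and choose $\beta\in H_{2k+1}|Y|$ mapping to $\zeta_{i+1}$.

The boundary $\partial\beta\in H_{2k}K=H_{2k,k}\Gamma K$ maps to zero in $H_{2k}K'=H_{2k,k}\Gamma K'$. It is therefore the boundary of some $\beta'\in H_{2k+1,k}Y$. Since $H_{2k+1}K'=0$, the class $\beta$ is determined by its boundary, so $\beta'$ realizes to $\beta$. The image of $\beta'$ in $A_\bg$ is then $\tau^{-k}\zeta_{i+1}=\tau_i$.
\end{proof}

\section{Motivic modular forms}\label{sec:mmf}

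We come to the cohomology of $\Gamma\tmf$. The Steenrod algebra $A=H^\bg\Gamma H$ is the $\F_2[\tau]$-dual of $A_\bg$.

\begin{defn}
Let $A(2)\subset A$ be dual to the quotient Hopf algebra
\[
A(2)_\bg=A_\bg/(\xi_1^4,\ \xi_2^2,\ \xi_3,\xi_4,\ldots,\ \tau_3,\tau_4,\ldots).
\]
\end{defn}

This is the definition used in \cite{GIKR} for the subalgebra generated by $\Sq^1$, $\Sq^2$ and $\Sq^4$. The quotient $A(2)_\bg$ is free over $\F_2[\tau]$, so $A(2)$ is an $\F_2[\tau]$-summand of $A$. After inverting $\tau$, the ideal becomes $(\zeta_1^8,\zeta_2^4,\zeta_3^2,\zeta_4,\ldots)$. Thus $A(2)[\tau^{-1}]=\Acl(2)[\tau^{\pm1}]$.

\begin{lemma}\label{lem:torsionfree}
The module $A\sslash A(2)$ has no $\tau$-torsion.
\end{lemma}

\begin{proof}
In each degree it is a finite sum of modules $\F_2[\tau]$ and $\F_2[\tau]/\tau^j$. So it suffices to show that setting $\tau=0$ and setting $\tau=1$ give the same Poincar\'e series. Either substitution turns $A(2)\subset A$ into an inclusion of connected Hopf algebras over $\F_2$. By (C4), the answer in both cases is the series of $\F_2[\tau]$-ranks of $A$ divided by that of $A(2)$.
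\end{proof}

The next lemma is purely classical, and its proof is a standard use of the Milnor--Moore theorem.

\begin{lemma}\label{lem:wedge}
The spectrum $P(3)\wedge\tmf$ is a finite type wedge of even suspensions of $H$.
\end{lemma}

\begin{proof}
The $\zeta_i$ are primitive modulo squares, so $E_*=\Lambda(\zeta_4,\zeta_5,\ldots)$ is a quotient Hopf algebra of $\Acl_*$. Let $E\subset\Acl$ be its dual. Corollary \ref{cor:HPn} says that $H_*P(3)=\Acl_*\mathbin{\square}_{E_*}\F_2$, or dually that $H^*P(3)=\Acl\sslash E$. Therefore
\[
H^*(P(3)\wedge\tmf)\cong(\Acl\sslash E)\otimes_{\F_2}H^*\tmf\cong\Acl\otimes_EH^*\tmf .
\]
By (C5), the map $H_*\tmf\to E_*$ of $E_*$-comodule algebras is onto. So $H_*\tmf\cong E_*\otimes_{\F_2}V$ by (C4). Dividing Poincar\'e series shows that $V$ has the series of $\F_2[\zeta_1^8,\zeta_2^4,\zeta_3^2,\zeta_4^2,\zeta_5^2,\ldots]$, so $V$ lies in even degrees.

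Thus $H^*(P(3)\wedge\tmf)$ is a free $\Acl$-module on even generators. These generators define a cohomology isomorphism from $P(3)\wedge\tmf$ to a wedge of even suspensions of $H$. Both spectra are $2$-local of finite type, so it is an equivalence.
\end{proof}

\begin{lemma}\label{lem:product}
The map $\mu\colon\Gamma P(3)\otimes\Gamma\tmf\to\Gamma(P(3)\wedge\tmf)$ is an equivalence.
\end{lemma}

\begin{proof}
Put $M_n=P(n)\wedge\tmf$. If $M_{n+1}$ is even, then $v_n$ acts surjectively on the odd homotopy of $M_n$. Since $M_n$ has finite type, Nakayama's lemma shows that $M_n$ is even too. Now $M_3$ is even by Lemma \ref{lem:wedge}, hence so are $M_2$, $M_1$ and $M_0$.

For $n\le2$, Lemma \ref{lem:Gamma}(4) therefore shows that $\Gamma$ preserves both \eqref{eq:tower} and its smash product with $\tmf$. If $\mu$ is an equivalence for $P(n)$, then it is one for the even suspensions of $P(n)$ by Lemma \ref{lem:Gamma}(3), and hence for the cofiber $P(n+1)$. It is an equivalence for $P(0)=BP$ by Proposition \ref{prop:Kunneth}.
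\end{proof}

\begin{prop}\label{prop:split}
The map $u_*\colon H_\bg\Gamma\tmf\to A_\bg$ is a split injection of $\F_2[\tau]$-modules.
\end{prop}

\begin{proof}
Let $i\colon S^0\to P(3)$ be the unit, and let $j=i\wedge1\colon\tmf\to P(3)\wedge\tmf$. By Lemma \ref{lem:wedge}, the target of $j$ is a product of suspensions of $H$, so $j$ is given by a list of classes in $H^*\tmf$. Each of these is a Steenrod operation applied to $u$. Hence $j$ factors through $u$, and it suffices to show that $\Gamma H\otimes\Gamma j$ has a $\Gamma H$-linear left inverse.

Lemma \ref{lem:product} identifies $\Gamma j$ with $\Gamma i\otimes\Gamma\tmf$. The map $\Gamma H\otimes\Gamma i$ has the left inverse
\[
\Gamma H\otimes\Gamma P(3)\longrightarrow\Gamma H\otimes\Gamma H\longrightarrow\Gamma H .
\]
Tensoring it with $\Gamma\tmf$ completes the proof.
\end{proof}

\begin{thm}\label{thm:mmf}
The map $u$ induces an isomorphism of $A$-modules
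\[
A\sslash A(2)\cong H^\bg\Gamma\tmf .
\]
\end{thm}

\begin{proof}
By Proposition \ref{prop:split}, $H_\bg\Gamma\tmf$ is free over $\F_2[\tau]$, of finite rank in each degree. Dualizing, the $A$-linear map $u^*\colon A\to H^\bg\Gamma\tmf$ is onto, and its target has no $\tau$-torsion. Let $J$ be its kernel, and let $I=A\cdot A(2)^+$. By \eqref{eq:invert} and (C5), we have $I[\tau^{-1}]=J[\tau^{-1}]$ inside $A[\tau^{-1}]=\Acl[\tau^{\pm1}]$. Neither $A/J$ nor, by Lemma \ref{lem:torsionfree}, $A/I$ has $\tau$-torsion. Therefore
\[
I=A\cap I[\tau^{-1}]=A\cap J[\tau^{-1}]=J.\qedhere
\]
\end{proof}

\begin{remark}
With $P(2)$ in place of $P(3)$, the argument gives $H^\bg\Gamma ko\cong A\sslash A(1)$. With $P(n+1)$, it gives $H^\bg\Gamma BP\langle n\rangle\cong A\sslash E(n)$, where $E(n)$ is dual to the exterior quotient of $A_\bg$ on $\tau_0,\ldots,\tau_n$.
\end{remark}

\section{Comparison with $\C$-motivic spectra}\label{sec:compare}

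It remains to identify $\Gamma S^0$-modules with motivic spectra. From here on all objects and categories are $2$-completed. By Remark \ref{rem:complete}, Theorems \ref{thm:Steenrod} and \ref{thm:mmf} are unaffected.

Let $\Spt_\C$ be the $2$-completion of the category of cellular $\C$-motivic spectra, and let $F$ denote its mapping spectra. The functors $F(S^{0,w},-)$ jointly detect equivalences. They preserve colimits, since this can be checked modulo $2$, where it follows from compactness of the spheres. Betti realization $B\colon\Spt_\C\to\Spt$ is symmetric monoidal, preserves colimits, and takes $S^{s,w}$ to $S^s$. Let $\Hmot$ be the mod $2$ motivic Eilenberg--Mac Lane spectrum.

We use the following standard results. Those about $MGL$ are also the inputs of \cite{GIKR}. Those about $\Hmot$ serve only to identify it with $\Gamma H$.
\begin{enumerate}
\item[(M1)] The spectra $MGL$ and $\Hmot$ are cellular $E_\infty$-rings that realize to $MU$ and $H$, and $\Hmot$ is an $MGL$-module \cite{DI05,PPR08,Hoy15,Lev14}. The $MGL$-module $MGL\wedge MGL$ is a sum of modules $\Sigma^{2k,k}MGL$ with $k\ge0$, finitely many for each $k$ \cite{NSO09}.

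\item[(M2)] We have $\pi_\bg\Hmot=\F_2[\tau]$ \cite{Voe03} and $\pi_\bg MGL=\Z_2[\tau,x_1,x_2,\ldots]$ \cite[Theorem 7]{HKO11a}, with $\tau$ in bidegree $(0,-1)$ and $x_i$ in bidegree $(2i,i)$. Betti realization sends $\tau$ to $1$ and the $x_i$ to polynomial generators of $\pi_*MU$.

\item[(M3)] The motivic Adams--Novikov resolution converges: $S^{0,0}\simeq\Tot MGL^{\bullet+1}$ in $\Spt_\C$ \cite{HKO11a,HKO11b}.
\end{enumerate}

\begin{lemma}\label{lem:cover}
Let $X$ be $S^{0,0}$ or $\Hmot$, and let $n\ge0$. Betti realization identifies $F(S^{0,w},X\wedge MGL^{n+1})$ with the $2w$-connective cover of $BX\wedge MU^{n+1}$.
\end{lemma}

\begin{proof}
For $N=MGL$ or $N=\Hmot$, (M2) says that $\pi_{s,w}N\to\pi_sBN$ is bijective when $s\ge2w$, and that its source vanishes when $s<2w$. This property passes to $\Sigma^{2k,k}N$, and to sums of these with finitely many terms for each $k\ge0$. By (M1), $X\wedge MGL^{n+1}$ is such a sum.
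\end{proof}

\begin{lemma}\label{lem:spheres}
There is a symmetric monoidal functor $(\Z,\le,+)\to\Spt_\C$, sending $w$ to $S^{0,w}$, whose composite with $B$ is the constant symmetric monoidal functor at $S^0$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the fiber of $B$ over $S^0$, formed in symmetric monoidal categories. Its objects are motivic spectra $X$ with an equivalence $BX\simeq S^0$. The sphere $S^{0,1}$ gives an invertible object $T$ of $\mathcal D$. The space $\Map_{\mathcal D}(T^p,T^q)$ is the fiber over $1$ of
\[
\Omega^\infty F(S^{0,p-q},S^{0,0})\longrightarrow\Omega^\infty S^0.
\]
If $p\le q$, this map is an equivalence by Lemma \ref{lem:cover}, (M3) and (C3), so the fiber is contractible. If $p>q$, the fiber is empty, because $\pi_{0,p-q}MGL=0$ while $1\ne0$ in $\pi_0MU$. Thus the powers of $T$ span a full symmetric monoidal subcategory of $\mathcal D$ equivalent to $(\Z,\le,+)$. Restrict the projection $\mathcal D\to\Spt_\C$ to it.
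\end{proof}

By the universal property of Day convolution \cite[Section 4.8.1]{HA}, this functor extends to a symmetric monoidal, colimit-preserving functor $L\colon\Fil\to\Spt_\C$ with $BL\simeq|-|$. Its right adjoint $R$ is lax symmetric monoidal, and $(RX)_w=F(S^{0,w},X)$.

\begin{prop}\label{prop:unit}
The map of $E_\infty$-rings $RS^{0,0}\to R\Hmot$ is equivalent to $\Gamma S^0\to\Gamma H$.
\end{prop}

\begin{proof}
The counit gives a monoidal transformation $|RX|\simeq BLRX\to BX$. Its adjoint maps $RX$ to the constant filtered spectrum $BX$, by Betti realization in each weight. Let $X$ be $S^{0,0}$ or $\Hmot$. By Lemma \ref{lem:cover} and the universal property of the connective cover in the proof of Lemma \ref{lem:W}, we obtain an equivalence of cosimplicial $E_\infty$-rings
\[
R(X\wedge MGL^{\bullet+1})\simeq W(BX\wedge MU^{\bullet+1}),
\]
natural for the unit map $S^{0,0}\to\Hmot$. The right side totalizes to $\Gamma BX$. Since $R$ preserves limits, the left side totalizes to $RX$. Here we use (M3) for $S^{0,0}$, and the $MGL$-module structure for $\Hmot$.
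\end{proof}

\begin{thm}\label{thm:compare}
There is a symmetric monoidal equivalence $\Mod_{\Gamma S^0}\simeq\Spt_\C$. It takes $\Sigma^{s,w}\Gamma S^0$ to $S^{s,w}$ and $\Gamma H$ to $\Hmot$, and it identifies $|-|$ with $B$.
\end{thm}

\begin{proof}
We use the usual argument for recognizing a module category; compare \cite[Proposition 5.29]{MNN17}. By Proposition \ref{prop:unit}, $R$ lifts to a functor $R'\colon\Spt_\C\to\Mod_{\Gamma S^0}$ with $R'\Hmot\simeq\Gamma H$. Its left adjoint
\[
L'Y=S^{0,0}\wedge_{L\Gamma S^0}LY
\]
is symmetric monoidal, takes $\Sigma^{s,w}\Gamma S^0$ to $S^{s,w}$, and satisfies $BL'Y\simeq|Y|$. The unit $Y\to R'L'Y$ is an equivalence for the modules $\Sigma^{s,w}\Gamma S^0$. These generate under colimits, and both functors preserve colimits, so the unit is always an equivalence. Since $R'$ detects equivalences, the triangle identity shows that the counit is an equivalence as well.
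\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mmf=L'\Gamma\tmf$. It is an $E_\infty$-ring because $L'\Gamma$ is lax symmetric monoidal. Its Betti realization is $|\Gamma\tmf|\simeq\tmf$. Theorem \ref{thm:compare} identifies $A$ with the motivic Steenrod algebra, and $H^\bg\Gamma\tmf$ with the motivic cohomology of $\mmf$. By Theorem \ref{thm:mmf}, this cohomology is $A\sslash A(2)$.
\end{proof}

\begin{thebibliography}{EKMM97}

\bibitem[Bou79]{Bou79}
A.~K. Bousfield, \emph{The localization of spectra with respect to homology}, Topology \textbf{18} (1979), 257--281.

\bibitem[BHS20]{BHS20}
R.~Burklund, J.~Hahn, and A.~Senger, \emph{Galois reconstruction of Artin--Tate $\R$-motivic spectra}, arXiv:2010.10325.

\bibitem[DI05]{DI05}
D.~Dugger and D.~C. Isaksen, \emph{Motivic cell structures}, Algebr. Geom. Topol. \textbf{5} (2005), 615--652.

\bibitem[EKMM97]{EKMM}
A.~D. Elmendorf, I.~Kriz, M.~A. Mandell, and J.~P. May, \emph{Rings, modules, and algebras in stable homotopy theory}, Math. Surveys Monogr., vol.~47, Amer. Math. Soc., 1997.

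\bibitem[GIKR22]{GIKR}
B.~Gheorghe, D.~C. Isaksen, A.~Krause, and N.~Ricka, \emph{$\C$-motivic modular forms}, J. Eur. Math. Soc. \textbf{24} (2022), 3597--3628; arXiv:1810.11050.

\bibitem[Hoy15]{Hoy15}
M.~Hoyois, \emph{From algebraic cobordism to motivic cohomology}, J. Reine Angew. Math. \textbf{702} (2015), 173--226.

\bibitem[HKO11a]{HKO11a}
P.~Hu, I.~Kriz, and K.~Ormsby, \emph{Remarks on motivic homotopy theory over algebraically closed fields}, J. K-Theory \textbf{7} (2011), 55--89.

\bibitem[HKO11b]{HKO11b}
P.~Hu, I.~Kriz, and K.~Ormsby, \emph{Convergence of the motivic Adams spectral sequence}, J. K-Theory \textbf{7} (2011), 573--596.

\bibitem[Isa09]{Isa09}
D.~C. Isaksen, \emph{The cohomology of motivic $A(2)$}, Homology Homotopy Appl. \textbf{11} (2009), no.~2, 251--274.

\bibitem[JW75]{JW75}
D.~C. Johnson and W.~S. Wilson, \emph{$BP$ operations and Morava's extraordinary $K$-theories}, Math. Z. \textbf{144} (1975), 55--75.

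\bibitem[Lev14]{Lev14}
M.~Levine, \emph{A comparison of motivic and classical stable homotopy theories}, J. Topol. \textbf{7} (2014), 327--362.

\bibitem[Lur17]{HA}
J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Mat16]{Mat16}
A.~Mathew, \emph{The homology of tmf}, Homology Homotopy Appl. \textbf{18} (2016), no.~2, 1--29.

\bibitem[MNN17]{MNN17}
A.~Mathew, N.~Naumann, and J.~Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. \textbf{305} (2017), 994--1084.

\bibitem[Mil58]{Mil58}
J.~Milnor, \emph{The Steenrod algebra and its dual}, Ann. of Math. \textbf{67} (1958), 150--171.

\bibitem[MM65]{MM65}
J.~Milnor and J.~C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. \textbf{81} (1965), 211--264.

\bibitem[NS\O09]{NSO09}
N.~Naumann, M.~Spitzweck, and P.~A. \O stv\ae r, \emph{Motivic Landweber exactness}, Doc. Math. \textbf{14} (2009), 551--593.

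\bibitem[PPR08]{PPR08}
I.~Panin, K.~Pimenov, and O.~R\"ondigs, \emph{A universality theorem for Voevodsky's algebraic cobordism spectrum}, Homology Homotopy Appl. \textbf{10} (2008), no.~2, 211--226.

\bibitem[Pst23]{Pst23}
P.~Pstr\k{a}gowski, \emph{Synthetic spectra and the cellular motivic category}, Invent. Math. \textbf{232} (2023), 553--681.

\bibitem[Rav86]{Rav86}
D.~C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, Academic Press, 1986.

\bibitem[Ric17]{Ric17}
N.~Ricka, \emph{Motivic modular forms from equivariant stable homotopy theory}, arXiv:1704.04547.

\bibitem[Voe03]{Voe03}
V.~Voevodsky, \emph{Motivic cohomology with $\mathbf{Z}/2$-coefficients}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{98} (2003), 59--104.

\end{thebibliography}

\end{document}
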